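\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Affine maps without geodesic completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the affine maps on locally finite piecewise Euclidean CAT$(0)$ complexes, assuming neither geodesic completeness nor a group action. They correspond to parallel fields of seminorms, and the real-analytic ones are governed by a finite reflection group. Nevertheless, they need not be restrictions of affine maps on products, symmetric spaces or Euclidean buildings. This answers a question of Lenze in the negative.
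\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}

A map $f\colon X\to Y$ of metric spaces is \textit{affine} if along each geodesic $\gamma$ it multiplies all distances by a constant $\rho(\gamma)\geq 0$. It is a \textit{dilation} if one constant works for all geodesics. As in \cite{Le}, a \textit{Hadamard space} is a locally compact, geodesically complete CAT$(0)$ space.

Building on work of Stadler \cite{St}, Lenze \cite{Le} proved that a Hadamard space with a geometric group action has affine maps other than dilations precisely when it is a non-trivial product, or a symmetric space or Euclidean building of higher rank. Convex subsets of these model geometries inherit affine maps. In \cite[Section 6]{Le} he raises the question whether every affine map on a CAT$(0)$ space, other than a dilation, arises in this way. We show that the answer is no, and we solve the underlying classification problem for polyhedral spaces.

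By a \textit{complex} we mean a locally finite simplicial complex, not a point, whose simplices are Euclidean and whose length metric is complete and CAT$(0)$. It may have free faces and maximal simplices of different dimensions. A \textit{field of seminorms} assigns a seminorm $N_\sigma$ to the vector space $V_\sigma$ underlying each simplex $\sigma$, compatibly with passing to faces. It is \textit{parallel} if it is constant on the velocity vectors of each geodesic. It is \textit{analytic} if, for some $p>0$, each $N_\sigma^p$ is real-analytic on $V_\sigma\setminus\{0\}$.

\begin{introthm}\label{A}
Let $X$ be a complex.
\begin{enumerate}
\item Every affine map on $X$ induces a parallel field of seminorms. This gives a bijection between affine maps, up to isometry of their images, and parallel fields of seminorms.
\item There are a finite reflection group $W$ of some $\R^k$ and a map $\theta\colon X\times X\to\R^k/W$ with $|\theta(x,y)|=d(x,y)$ such that the following holds. For every $W$-invariant seminorm $\|\cdot\|$ on $\R^k$ there is an affine map $f\colon X\to Y$ with
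\[ d_Y(f(x),f(y))=\|\theta(x,y)\|\quad\text{for all }x,y\in X, \]
and every affine map with analytic field is of this form.
\end{enumerate}
\end{introthm}

We call an affine map \textit{analytic} if its field is. Affine maps into CAT$(0)$ spaces are analytic, with $p=2$. Part (2) yields a trichotomy.
\begin{itemize}
\item If $k=1$, all analytic affine maps are dilations.
\item If $W$ is reducible, an invariant orthogonal splitting of $\R^k$ embeds $X$ isometrically into a product of two metric spaces, and neither projection is a dilation on $X$.
\item If $W$ is irreducible and $k\geq2$, there are affine maps which are not dilations, but none of them has a CAT$(0)$ target.
\end{itemize}
So analytic affine maps are described by the same kind of data as on a convex subset of a model geometry. However, the model geometry itself need not exist. Say that $f$ \textit{extends} to a space $Z\supset X$ if some affine map on $Z$ induces the same pseudometric on $X$ as $f$.

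\begin{introthm}\label{B}
There are compact complexes $X_1$ and $X_2$, of dimensions two and three, with affine maps $f_1$ and $f_2$ which are not dilations, such that:
\begin{enumerate}
\item $f_i$ does not extend to any Hadamard space, or any Euclidean building, which contains $X_i$ isometrically.
\item Every affine map from $X_i$ to a CAT$(0)$ space is a dilation. In particular, for any isometric embedding of $X_i$ into a product of CAT$(0)$ spaces, both projections are dilations on $X_i$.
\end{enumerate}
Moreover, $f_2$ is analytic, and any two points of $X_2$ lie in a convex subcomplex isometric to a convex union of alcoves of type $\tilde A_3$.
\end{introthm}

The two examples fail for different reasons. The complex $X_1$ consists of three squares, and $f_1$ is not governed by any reflection group. The complex $X_2$ has the apartments one expects of a convex part of a building, and the obstruction is the failure of Desargues' theorem.

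Theorem~\ref{B} settles Lenze's question. Theorem~\ref{A} is confined to polyhedral spaces, and we do not prove Ballmann's Higher Rank Rigidity Conjecture, which motivates \cite{Le}. Section~\ref{sec_open} lists what remains open.

On Riemannian manifolds, affine maps were described by Ohta \cite{Oh} and Lytchak \cite{Ly2} in terms of holonomy invariant seminorms, and Theorem~\ref{A} is a polyhedral counterpart. Bennett, Mooney and Spatzier \cite{BMS} treated CAT$(0)$ targets for geodesically complete spaces with a geometric action. That Weyl group invariant norms give metrics on Euclidean buildings is due to Bennett and Schwer \cite{BS}. Without geodesic completeness, Lytchak and Schroeder \cite{LS} showed that real-valued affine maps do come from embeddings into products. Spaces resembling convex parts of buildings were studied by Balser and Lytchak \cite{BL}.

The example $X_2$ rests on the gluing of Hall and Dilworth \cite{HD}, who used non-Desarguesian planes to build modular lattices that embed in no complemented modular lattice. The connection between modular lattices and CAT$(0)$ geometry is developed in \cite{CCHO}.

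\subsection{General strategy}

In Section~\ref{sec_par} we show that geodesics minimize the length defined by any parallel field. For this we carry a supporting linear form along the geodesic by the Hahn--Banach theorem.

In Section~\ref{sec_weyl} we note that where a geodesic can bend in an open set of ways, an analytic field is rotationally symmetric. Dividing out such symmetries gives each maximal simplex a Weyl chamber. The main task is to identify these chambers consistently. We do this by induction on links, using that a generic point of a chamber determines the identification.

In Section~\ref{sec_ex} we apply Lytchak's rigidity theorem for CAT$(1)$ spaces to a space of directions of a hypothetical extension. This reduces Theorem~\ref{B} to showing that two explicit spaces do not embed into irreducible spherical buildings.

\section{Preliminaries}

We refer to \cite{BH} for CAT$(\kappa)$ spaces and to \cite{AB,KL} for buildings.

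\subsection{Complexes}

Let $X$ be a complex. Its simplices are convex, and bounded sets meet only finitely many of them. The \textit{carrier} of a point is the simplex containing it in its interior. A geodesic segment consists of finitely many straight pieces, separated by \textit{break points} at which the carrier changes.

The link $\Lk(\tau)$ of a simplex $\tau$ is a finite spherical complex. It is CAT$(1)$ for its length metric $d$, which is infinite between components. A simplex $\sigma\supsetneq\tau$ contributes the unit vectors in $V_\sigma\ominus V_\tau$ which point into $\sigma$. At a point with carrier $\tau$, the tangent cone is the product of $V_\tau$ and the cone over $\Lk(\tau)$.

A \textit{turn} is a triple $(\tau,b^-,b^+)$ with $b^\pm\in\Lk(\tau)$ and $d(b^-,b^+)\geq\pi$. At a break point with carrier $\tau$, the velocity of a geodesic changes from $a-tb^-$ to $a+tb^+$, for some turn, some $a\in V_\tau$ and some $t>0$. All such changes occur.

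A \textit{field} $h$ is a family of continuous maps from the spaces $V_\sigma$ to a fixed metric space, compatible with faces. We call it \textit{parallel} if
\begin{equation}\label{turn}
h(a-tb^-)=h(a+tb^+)\qquad\text{for all }a\in V_\tau,\ t\in\R
\end{equation}
holds for every turn. Seminorms are even, so for them this agrees with the definition in the introduction.

\begin{lemma}\label{unfold}
Let $\gamma$ be a geodesic of length $\pi$ in $\Lk(\tau)$ from $b^-$ to $b^+$. Let $h$ be a field, defined on the simplices containing $\tau$ which $\gamma$ traverses, that satisfies \eqref{turn} for the turns made by $\gamma$ at its break points. Then $h$ satisfies \eqref{turn} for $(\tau,b^-,b^+)$.
\end{lemma}

\begin{proof}
Let $P_j$ be the span of $V_\tau$ and the $j$-th piece of $\gamma$. The $j$-th break point corresponds to a simplex $\tau_j\supsetneq\tau$, at which $\gamma$ makes a turn $(\tau_j,c^-,c^+)$. The linear isometry $a-tc^-\mapsto a+tc^+$, $a\in V_{\tau_j}$, fixes $V_\tau$ and the break point, and it takes the incoming velocity of $\gamma$ to the outgoing one. So it maps $P_j$ onto $P_{j+1}$, and it preserves $h$. The composition of these maps develops $\gamma$ onto a semicircle. Hence it fixes $V_\tau$ and sends $-b^-$ to $b^+$.
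\end{proof}

\subsection{Reflection groups, joins and buildings}

\begin{theorem}[Eaton--Perlman \cite{EP}]\label{EPthm}
An infinite irreducible subgroup of $O(n)$ generated by reflections is dense in $O(n)$.
\end{theorem}

Two points of a CAT$(1)$ space are \textit{antipodes} if their distance is at least $\pi$.

\begin{theorem}[Lytchak {\cite[Main Theorem]{Ly1}}]\label{Lythm}
Let $\Sigma$ be a finite-dimensional geodesically complete CAT$(1)$ space. If a non-empty proper closed subset of $\Sigma$ contains all antipodes of its points, then $\Sigma$ is a non-trivial spherical join or a spherical building.
\end{theorem}

A spherical building which is not a join is either $S^0$, or thick and irreducible for a suitable choice of Weyl group \cite[Section 3]{KL}. Spaces of directions of Hadamard spaces are finite-dimensional and geodesically complete \cite{LN}. So are those of Euclidean buildings, being spherical buildings. In both cases every direction is tangent to a geodesic.

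A \textit{root} is a closed half-apartment bounded by a wall. For a root $\beta$ of a spherical building, let $U_\beta$ be the group of automorphisms fixing every chamber which contains an interior point of $\beta$. The building is \textit{Moufang} if each $U_\beta$ is transitive on the apartments containing $\beta$. By a theorem of Tits, thick irreducible spherical buildings of dimension at least two are Moufang, and this property passes to their spaces of directions; see \cite[Chapter 7]{AB}. The usual definition of $U_\beta$ mentions only interior panels. For these buildings it agrees with ours, by the rigidity theorem \cite[4.1.1]{Ti} applied to links.

Finite Moufang projective planes are Desarguesian, and there are non-Desarguesian planes of order nine \cite{HP}.

\section{Affine maps and parallel fields}\label{sec_par}

The first lemma is the flat case of results of Ohta \cite{Oh} and Lytchak \cite{Ly2}. We include a proof, since our domain has boundary.

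\begin{lemma}\label{seminorm}
Let $f\colon\sigma\to Y$ be an affine map on a Euclidean simplex. Then $D(x,y):=d_Y(f(x),f(y))$ equals $N(y-x)$ for a seminorm $N$. If $Y$ is CAT$(0)$, then $N^2$ is a quadratic form.
\end{lemma}

\begin{proof}
Every point lies on a segment from a vertex to the opposite face. So $D$ is bounded, by induction on the dimension. As $D$ is linear along chords, it is locally Lipschitz in the interior of $\sigma$.

For interior $x$, put $F(x,v)=D(x,x+sv)/s$ with $s>0$ small. Then $F$ is locally Lipschitz and
\begin{equation}\label{flow}
F(x+tv,v)=F(x,v).
\end{equation}
Letting $s\to0$ in $F(x,v+w)\leq F(x,v)+F(x+sv,w)$ shows that $F(x,\cdot)$ is a seminorm.

Let $F$ be differentiable at $(x,v)$, and let $y=x+tv$ with $t>0$ small. By \eqref{flow}, $F$ is differentiable at $(y,v)$. The function $D(x,\cdot)=F(x,\cdot-x)$ has differential $L=\partial_vF(x,v)$ at $y$. We have $L(v)=F(y,v)$, and $L\leq F(y,\cdot)$ by the triangle inequality. Hence $L=\partial_vF(y,v)$. Differentiating \eqref{flow} in $v$ now gives $\partial_xF(y,v)=0$, and differentiating it in $x$ gives $\partial_xF(x,v)=0$.

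By Rademacher's the $x$-derivative of $F$ thus vanishes almost everywhere, so $F$ does not depend on $x$. This proves the formula in the interior. It extends to the boundary by approaching boundary points along segments.

If $Y$ is CAT$(0)$, the comparison inequality for midpoints gives
\[ N(u+v)^2+N(u-v)^2\leq 2N(u)^2+2N(v)^2. \]
Replacing $(u,v)$ by $(u+v,u-v)$ gives the reverse inequality, so the parallelogram law holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(1)]
By Lemma~\ref{seminorm} an affine map induces a field of seminorms. This field is parallel, and it determines the pseudometric induced on $X$.

Conversely, let $N$ be a parallel field of seminorms, and let $D(x,y)$ be the $N$-length of the geodesic from $x$ to $y$. Then $D$ is symmetric and linear along geodesics. It suffices to prove the triangle inequality, since the map to the metric quotient of $(X,D)$ is then affine.

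Let $x=p_0,p_1,\dots,p_m=y$ be the end points and break points of the geodesic. Let $v_i\in V_{\sigma_i}$ be the velocity of the $i$-th piece, where $\sigma_i$ is its carrier, and let $\tau_i$ be the carrier of $p_i$. We claim that there are linear forms $L_i$ on $V_{\sigma_i}$ with
\[ L_i\leq N,\qquad L_i(v_i)=N(v_i),\qquad L_i=L_{i+1}\ \text{ on }V_{\tau_i}. \]
The form $L_1$ exists by Hahn--Banach. Given $L_i$, let $(\tau_i,b^-,b^+)$ be the turn at $p_i$. Define $L_{i+1}$ on $V_{\tau_i}\oplus\R b^+$ by $L_{i+1}(a+tb^+)=L_i(a-tb^-)$. By \eqref{turn} it has the required properties on this subspace, and we extend it by Hahn--Banach.

Now take points $q_0=x$, $q_i\in\tau_i$ for $0<i<m$, and $q_m\in\sigma_m$. Telescoping gives
\begin{equation}\label{calib}
\begin{aligned}
\sum_iN(q_i-q_{i-1})&\geq\sum_iL_i(q_i-q_{i-1})\\
&=D(x,y)+L_m(q_m-y)\ \geq\ D(x,y)-N(y-q_m).
\end{aligned}
\end{equation}

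Fix $x$, and let $y_n\to y$. After passing to a subsequence, the geodesics from $x$ to $y_n$ have the same sequences $(\sigma_i)$ and $(\tau_i)$, and their break points converge to points $q_i$. With $q_0=x$ and $q_m=y$, these points subdivide the geodesic from $x$ to $y$. Thus $D(x,y_n)\to D(x,y)$. Moreover, \eqref{calib} applied to $y_n$ gives
\[ D(x,y_n)\leq D(x,y)+N(y_n-y). \]
So along a segment from $y$ to $z$ inside a simplex, parametrized by $[0,1]$, the function $D(x,\cdot)$ is continuous with upper right derivative at most $N(z-y)$. Therefore $D(x,z)\leq D(x,y)+D(y,z)$. For arbitrary $y$ and $z$, we add these inequalities over the pieces of the geodesic from $y$ to $z$.
\end{proof}

\section{The Weyl group of a complex}\label{sec_weyl}

Let $\A$ be the set of all analytic parallel fields of seminorms on $X$.

\subsection{The chamber of a simplex}

Let $V$ be a subspace of some $V_\sigma$. Call a subspace $U\subset V$ \textit{round} in $V$ if $N|_V$ is invariant under $O(U)$ for all $N\in\A$. Here $O(U)$ acts trivially on $V\ominus U$. A \textit{block} is a maximal round subspace of dimension at least two.

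By Theorem~\ref{EPthm}, the sum of a block and a round line not orthogonal to it is round. Hence a round line is contained in, or orthogonal to, any given block. In particular, distinct blocks $B_1,\dots,B_r$ are orthogonal.

A \textit{section} $E\subset V$ is the sum of one line in each block and the orthogonal complement of all blocks. Let $W_E$ be the group generated by those reflections of $E$ which preserve $N|_E$ for all $N\in\A$. It contains the reflections along the lines $E\cap B_j$.

\begin{lemma}
The group $W_E$ is finite.
\end{lemma}

\begin{proof}
Otherwise, by Theorem~\ref{EPthm}, some irreducible component $C\subset E$ of $W_E$ has dimension at least two and is round in $E$. Each line $E\cap B_j$ is contained in $C$ or orthogonal to it. The sum of $C$ and the blocks of the first kind is then round in $V$. So $C$ lies in a block. But a block meets $E$ only in a line.
\end{proof}

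Every orbit of $\prod_jO(B_j)$ meets $E$, and its points in $E$ are equivalent under $W_E$. We obtain a continuous, open, norm preserving surjection
\[ \theta_V\colon V\to\Delta_V:=E/W_E. \]
It does not depend on the section, as $\prod_jO(B_j)$ permutes the sections transitively. Every $N\in\A$ factors through $\theta_V$, and $\theta_V$ is invariant under $O(U)$ for every round $U$. For a maximal simplex $\sigma$ and $V=V_\sigma$ we write $\theta_\sigma$ and $\Delta_\sigma$.

\begin{lemma}\label{restrict}
Let $U$ be round in $V$, let $b\in U$ be a unit vector, and put $V'=(V\ominus U)\oplus\R b$. Then sections of $V'$ are sections of $V$, and $\theta_{V'}=\theta_V|_{V'}$.
\end{lemma}

\begin{proof}
We may assume $\dim U\geq2$, so that $U$ lies in a block of $V$. Each block of $V$ meets $V'$ in a round subspace of $V'$. Conversely, let $C$ be a block of $V'$. The line $\R b$ is round in $V'$, so $b\in C$ or $b\perp C$. Accordingly $C+U$ or $C$ is round in $V$. Hence the blocks of $V'$ are the intersections of $V'$ with blocks of $V$ which have dimension at least two. The claims follow.
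\end{proof}

\subsection{Passing between simplices}

A \textit{passage} at $\tau$ is a pair of maximal simplices $\sigma^\pm\supsetneq\tau$ whose simplices in $\Lk(\tau)$ contain interior points $b^\pm$ with $d(b^-,b^+)>\pi$. Put $U^\pm=V_{\sigma^\pm}\ominus V_\tau$.

\begin{lemma}\label{passage}
If $U^-$ or $U^+$ has dimension at least two, then both are round. In all cases there is a unique map $\varphi\colon\Delta_{\sigma^-}\to\Delta_{\sigma^+}$ with
\[ \varphi\,\theta_{\sigma^-}(a-tb^-)=\theta_{\sigma^+}(a+tb^+)\qquad\text{for all }a\in V_\tau,\ t\in\R. \]
It does not depend on the choice of $b^\pm$. It is induced by a linear isometry of sections which preserves every $N\in\A$.
\end{lemma}

\begin{proof}
Let $N\in\A$. All $b$ near $b^+$ form turns with $b^-$, so $N(a+tb)$ does not depend on such $b$. If $\dim U^+\geq2$, the unit sphere of $U^+$ is connected, and $U^+$ is round by analyticity. Then $N(a-tb^-)=N(a+tb^+)$ is even in $t$. So $U^-$ is round if it is a line, and otherwise it is round by the same argument as for $U^+$.

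The linear isometry $a-tb^-\mapsto a+tb^+$ from $V_\tau\oplus\R b^-$ to $V_\tau\oplus\R b^+$ preserves every $N\in\A$. It therefore maps sections to sections. By Lemma~\ref{restrict} these are sections of $V_{\sigma^\pm}$, and we obtain $\varphi$. If both $U^\pm$ are lines, there is only one choice of $b^\pm$. Otherwise both are round, and the choice does not matter.
\end{proof}

Any two maximal simplices containing $\tau$ are connected by a chain of passages at simplices containing $\tau$. Indeed, if $\Lk(\tau)$ is connected, this follows by downward induction on $\dim\tau$. If not, any two maximal simplices in different components of $\Lk(\tau)$ form a passage. Since $X$ is connected, any two maximal simplices of $X$ are connected by passages.

Call a composition of maps $\varphi$ from Lemma~\ref{passage} \textit{admissible}. Fix a maximal simplex $\sigma_0$ and put $\Delta=\Delta_{\sigma_0}$. The admissible self-maps of $\Delta$ form a countable group $G$ of isometries.

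A \textit{marking} at $\tau$ is a choice of admissible maps $m_\sigma\colon\Delta_\sigma\to\Delta$ for the maximal simplices $\sigma\supset\tau$, such that
\begin{equation}\label{coherent}
m_{\sigma^+}\circ\varphi=m_{\sigma^-}
\end{equation}
for every passage at a simplex containing $\tau$. If markings at $\tau$ exist, $G$ acts simply transitively on them.

\begin{lemma}\label{field}
For a marking at $\tau$, the maps $m_\sigma\theta_\sigma$ define a field on the simplices containing $\tau$. It satisfies \eqref{turn} for all turns at such simplices.
\end{lemma}

\begin{proof}
Two maximal simplices containing $\tau'\supset\tau$ are connected by passages at simplices containing $\tau'$. So the two maps agree on $V_{\tau'}$. Equation \eqref{turn} holds for the turns defining passages, by \eqref{coherent}. By continuity it holds whenever $d(b^-,b^+)>\pi$. The case $d(b^-,b^+)=\pi$ follows from Lemma~\ref{unfold}, by downward induction on the dimension.
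\end{proof}

\begin{proposition}\label{marking}
There is a marking at every simplex $\tau$.
\end{proposition}

\begin{proof}
We use downward induction on $\dim\tau$. Put $\Lambda=\Lk(\tau)$. The claim is clear if $\Lambda$ is empty or consists of two points.

\smallskip
\textit{Case 1: $\Lambda$ is disconnected and not a pair of points.} For every maximal $\sigma\supset\tau$ the space $V_\sigma\ominus V_\tau$ is round. This follows from Lemma~\ref{passage}, unless $\Lambda$ consists of at least three isolated points $b_1,b_2,b_3,\dots$. In that case \eqref{turn} gives
\[ N(a+tb_1)=N(a-tb_2)=N(a+tb_3)=N(a-tb_1). \]
So $\theta_\sigma(a+u)$, for $a\in V_\tau$ and $u\perp V_\tau$, depends only on $a$ and $|u|$. For maximal $\sigma,\sigma'\supset\tau$, the rule
\[ \theta_\sigma(a+u)\mapsto\theta_{\sigma'}(a+u'),\qquad |u|=|u'|, \]
is a composition of at most two maps from Lemma~\ref{passage}. Every passage at a simplex containing $\tau$ follows this rule, because its defining isometry fixes $V_\tau$. The rule is compatible with composition, so it gives a marking.

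\smallskip
\textit{Case 2: $\Lambda$ is connected.} A point of $\Lambda$ determines a simplex properly containing $\tau$. By induction, the markings at these simplices form a principal $G$-covering $\tilde\Lambda\to\Lambda$. A point $\tilde\beta$ over $\beta\in\Lambda$ gives a field by Lemma~\ref{field}. We denote its value on $a+t\beta$ by $\Theta(\tilde\beta;a,t)\in\Delta$. The map $\Theta$ is continuous and $G$-equivariant.

Let $b$ be an interior point of a maximal simplex of $\Lambda$, with lift $\tilde b$. Call $b$ \textit{generic} if, for some $a\in V_\tau$, the point
\[ w=\Theta(\tilde b;a,-1) \]
has trivial stabilizer in $G$. Generic points are dense. Indeed, $G$ is countable, its non-trivial elements have nowhere dense fixed sets, and $\theta_\sigma$ is open and homogeneous.

Fix a generic $b$, with $\tilde b$, $a$ and $w$ as above. We construct a section $s\colon\Lambda\to\tilde\Lambda$. If $d(b,\beta)<\pi$, let $s(\beta)$ be the end point of the lift at $\tilde b$ of the unique geodesic from $b$ to $\beta$. If $d(b,\beta)\geq\pi$, let $s(\beta)$ be the lift of $\beta$ with
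\begin{equation}\label{match}
\Theta(s(\beta);a,1)=w.
\end{equation}
There is at most one such lift, since $w$ has trivial stabilizer. If $d(b,\beta)=\pi$, the end point of the lift of any geodesic from $b$ to $\beta$ satisfies \eqref{match}, by Lemmas~\ref{unfold} and~\ref{field}. If $d(b,\beta)>\pi$, a maximal simplex containing $\beta$ forms a passage with the one containing $b$, and \eqref{coherent} prescribes a lift which satisfies \eqref{match}.

The section $s$ is continuous on the open ball of radius $\pi$ about $b$. Its image lies in a compact set, since it consists of end points of paths of length at most $\pi$ from $\tilde b$, and of points in finitely many lifted simplices.

Suppose now that $\beta_n\to\beta$ with $d(b,\beta)\geq\pi$, and that $s(\beta_n)\to\tilde\beta$. If $d(b,\beta_n)\geq\pi$ infinitely often, then $\tilde\beta$ satisfies \eqref{match} by continuity. Otherwise, the geodesics from $b$ to $\beta_n$ subconverge to a geodesic of length $\pi$ whose lift ends at $\tilde\beta$, and again $\tilde\beta$ satisfies \eqref{match}. So $\tilde\beta=s(\beta)$, and $s$ is continuous.

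A continuous section amounts to a choice of the maps $m_\sigma$ which satisfies \eqref{coherent} for all passages at simplices properly containing $\tau$. By construction, $s$ also satisfies \eqref{coherent} for the passages at $\tau$ in which one may take $b^-=b$. In any passage at $\tau$ we may take $b^-$ generic, and the section constructed from $b^-$ satisfies \eqref{coherent} for that passage. As $\Lambda$ is connected, this section differs from $s$ by an element of $G$. Hence $s$ satisfies \eqref{coherent} for all passages at $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}(2)]
By Proposition~\ref{marking}, the markings at the carriers of points form a principal $G$-covering of $X$. It has a continuous section, because $X$ is simply connected. By Lemma~\ref{field} we obtain a parallel field with values in $\Delta=\R^k/W$, where $\R^k$ is a section of $V_{\sigma_0}$. We normalize it so that $m_{\sigma_0}$ is the identity. Let $\theta(x,y)$ be its value on the velocities of the geodesic $[0,1]\to X$ from $x$ to $y$.

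Admissible maps preserve each $N\in\A$. So $N$ is the composition of our field with the $W$-invariant seminorm $N|_{\R^k}$, and every analytic affine map has the stated form.

Conversely, let $\|\cdot\|$ be a $W$-invariant seminorm. Since $m_\sigma$ is induced by a linear isometry of sections, $\|m_\sigma\theta_\sigma\|$ restricts to a $W_E$-invariant seminorm on a section $E\subset V_\sigma$. This seminorm is even in the coordinate of each line $E\cap B_j$, and hence non-decreasing in the absolute value of that coordinate. Substituting the norm of the $B_j$-component for this coordinate therefore gives a convex function on $V_\sigma$. Thus $\|m_\sigma\theta_\sigma\|$ is a parallel field of seminorms, and part (1) provides the affine map.
\end{proof}

\section{Affine maps which do not extend}\label{sec_ex}

\subsection{An obstruction}

\begin{proposition}\label{obstruction}
Let $\Sigma$ be a connected CAT$(1)$ space with more than one point. Let $X$ be a convex neighbourhood of the tip $o$ in the Euclidean cone over $\Sigma$. Suppose that:
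\begin{enumerate}
\item[(a)] every affine map from $X$ to a CAT$(0)$ space is a dilation;
\item[(b)] $\Sigma$, with its angle metric, does not embed isometrically into a thick irreducible spherical building.
\end{enumerate}
Let $X$ be isometrically embedded in a Hadamard space or a Euclidean building $Z$. Then every affine map on $Z$ has the same factor $\rho$ on all geodesics of $X$ issuing from $o$.
\end{proposition}

\begin{proof}
An affine map on $Z$ is Lipschitz. For Hadamard spaces this is proved in \cite[Section 3]{Le}. In a building, the map induces a seminorm on each apartment by Lemma~\ref{seminorm}. Every direction at a point has an antipode in any apartment through that point. So the maximal factor is the same on apartments which meet, and hence on all apartments.

It follows that $\rho$ defines a continuous function on $\Sigma_oZ$. It takes equal values on antipodes, because the corresponding segments concatenate to a geodesic.

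Write $\Sigma_oZ=\Sigma_1*\dots*\Sigma_m$, where no $\Sigma_i$ is a join. The factors are geodesically complete, and $T_oZ$ is the product of the cones over them. The space $X$ embeds isometrically into $T_oZ$. By (a), its projection to the $i$-th cone is a dilation, with some factor $\lambda_i$.

Say $\lambda_i>0$ exactly for $i\leq l$. For these $i$ we get isometric embeddings $j_i\colon\Sigma\to\Sigma_i$, and $u\in\Sigma$ corresponds to the direction $(\lambda_1j_1(u),\dots,\lambda_lj_l(u))$. By (b), and since $\Sigma$ does not embed into $S^0$, none of $\Sigma_1,\dots,\Sigma_l$ is a building. So Theorem~\ref{Lythm} shows that on each of them, any continuous function taking equal values on antipodes is constant.

Put $r(u_1,\dots,u_l)=\rho(\lambda_1u_1,\dots,\lambda_lu_l)$. Fix $u_2,\dots,u_l$ and antipodes $\hat u_2,\dots,\hat u_l$ of them, and let
\[ g=r(\cdot,u_2,\dots,u_l),\qquad \hat g=r(\cdot,\hat u_2,\dots,\hat u_l). \]
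For antipodes $u,u'\in\Sigma_1$ we have $g(u)=\hat g(u')$ and $\hat g(u)=g(u')$. Hence $g+\hat g$ and $g\hat g$ are constant. So $g$ takes at most two values, and it is constant on the connected set $j_1(\Sigma)$. The same applies to each variable. Thus $r$ is constant on $j_1(\Sigma)\times\dots\times j_l(\Sigma)$.
\end{proof}

\subsection{Three squares}

Let $X_1=[-1,1]^2\setminus(0,1]^2$ with its length metric. It is a convex neighbourhood of the tip $o=0$ in the cone over an arc $\Sigma$ of length $3\pi/2$. On each square we use the norm
\[ N(x,y)=\max\big\{\sqrt{x^2+y^2},\ |x+y|\big\}, \]
which is Euclidean on the vectors with $xy\leq0$. A geodesic of $X_1$ is either straight, or it bends at $o$ and both of its velocities satisfy $xy\leq0$. So $N$ is parallel, and by Theorem~\ref{A}(1) it defines an affine map $f_1$.

\begin{proof}[Proof of Theorem~\ref{B} for $X_1$]
The factor of $f_1$ is not constant on the directions at $o$. So it suffices to verify (a) and (b).

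One end point of $\Sigma$ is antipodal to a whole subarc $I$ of length $\pi/2$. By Lemma~\ref{seminorm}, an affine map to a CAT$(0)$ space induces a quadratic form on each square. The three forms coincide, since segments cross the common edges. This form is constant on $I$, so it is a multiple of the Euclidean one. This proves (a).

In a spherical building all antipodes of a point have the same type, whereas the type is not constant on any arc of a geodesic. This proves (b).
\end{proof}

\subsection{A non-Desarguesian example}

Let $E=\{x\in\R^4:\sum x_i=0\}$ and
\[ \Omega=\{x\in E:\max_i x_i-\min_i x_i\leq1\}. \]
The hyperplanes $x_i=x_j$ cut $\Omega$ into $24$ alcoves, which are permuted by $S_4$. Their non-zero vertices correspond to the non-empty proper subsets $I\subset\{1,2,3,4\}$: the coordinates indexed by $I$ are the large ones. We call $|I|$ the \textit{type} of the vertex.

Fix a finite non-Desarguesian projective plane $P$ and a point $p$ of $P$. The complex $X_2$ has a vertex $o$, three vertices $v,v',v''$ of type $1$, the points of $P$ as vertices of type $2$, and the lines of $P$ as vertices of type $3$. Its maximal simplices are
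\[ (o,v,q,\ell)\ \text{ for }q\in\ell,\qquad (o,v',p,\ell),\ (o,v'',p,\ell)\ \text{ for }p\in\ell. \]
We identify each of them with an alcove, sending $o$ to $0$ and preserving types. A \textit{chart} is a simplicial embedding of a convex union of alcoves of $\Omega$ into $X_2$ which sends $0$ to $o$ and preserves types.

\begin{lemma}\label{charts}
The space $X_2$ is CAT$(0)$. Charts are isometric embeddings, and any two points lie in the image of a chart.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the incidence graph of $P$, with edges of length $\pi/3$. The union $K$ of the tetrahedra containing $v$ is a subset of the Euclidean building $\operatorname{Cone}(\Gamma)\times\R$. It meets each apartment in the convex set $\{x\in\Omega:x_1\geq x_2,x_3,x_4\}$, so it is convex.

Similarly, the union $K'$ of the tetrahedra containing $p$ lies in the product of $\R$ and two stars of rays. It meets each apartment in the convex set $\{x\in\Omega:x_1,x_2\geq x_3,x_4\}$, so it is convex as well. Any two tetrahedra of $K\cap K'$ form the convex set $\{x\in\Omega:x_1\geq x_2\geq x_3,x_4\}$ in an apartment of either building. So $K\cap K'$ is convex in both. By Reshetnyak's gluing theorem, $X_2=K\cup K'$ is CAT$(0)$.

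The apartments above give charts for two tetrahedra in $K$, and for two in $K'$. It remains, by symmetry, to treat $(o,v',p,\ell)$ and $(o,v,q,\ell')$. Choose a triangle $q_2,q_3,q_4$ in $P$ containing both flags, with $q_2=p$. The assignment
\[ \{1\}\mapsto v,\qquad\{2\}\mapsto v',\qquad\{1,i\}\mapsto q_i,\qquad\{1,i,j\}\mapsto q_iq_j \]
defines a chart on $\{x\in\Omega:x_1\geq x_3,x_4\}$ whose image contains both tetrahedra.

Finally, a chart maps a segment which avoids the $1$-skeleton to a local geodesic, hence to a geodesic. By continuity this holds for all segments.
\end{proof}

By Lemma~\ref{charts}, the velocity of a geodesic in $X_2$ is constant up to the action of $S_4$. So the norm $(\sum x_i^4)^{1/4}$ defines an analytic parallel field, and hence an affine map $f_2$. Scaling in charts shows that $X_2$ is a convex neighbourhood of the tip in the cone over $\Sigma=\Sigma_oX_2$.

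\begin{lemma}\label{moufang}
The graph $\Gamma$ does not embed isometrically into a Moufang spherical building.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ lies in a Moufang building $B$. We show that $P$ is Moufang, which is a contradiction. Let $\alpha\subset\Gamma$ be a geodesic path of three edges, whose interior vertices are a point $a$ and a line $b$. Let $\alpha\cup\alpha_1$ and $\alpha\cup\alpha_2$ be hexagons in $\Gamma$. We need an automorphism of $\Gamma$ which fixes all edges at $a$ and $b$ and maps $\alpha_1$ to $\alpha_2$.

Let $c$ be a chamber of $B$ containing an initial segment of $\alpha$. An apartment containing $c$ and the antipode in $\alpha_i$ of an interior point of that segment contains the whole circle $\alpha\cup\alpha_i$. Choose such apartments $A_1$ and $A_2$.

If $A_1\neq A_2$, the wall through a boundary panel of $A_1\cap A_2$ bounds a root $\beta\subset A_1$ containing $A_1\cap A_2$. Some element of $U_\beta$ maps $A_1$ to an apartment having more chambers in common with $A_2$. Repeating this, we move $A_1$ to $A_2$ by finitely many elements of groups $U_\beta$ with $\alpha\subset\beta$.

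At each step, follow the semicircle complementary to $\alpha$ in the current apartment. If $\alpha\subset\partial\beta$, this semicircle lies in $\partial\beta$ and does not move. Otherwise the interior of $\alpha$ lies in the interior of $\beta$. Let $g$ be the product of the elements of the second kind. Then $g\alpha_1=\alpha_2$, and $g$ fixes $\alpha$ and neighbourhoods of $a$ and $b$.

The set $\Gamma'=\Gamma\cap g\Gamma$ contains the geodesic between any two of its points at distance less than $\pi$. It contains the hexagon $\alpha\cup\alpha_2$ and initial segments of all edges at $a$ and $b$. Let $\hat a$ and $\hat b$ be the vertices opposite to $a$ and $b$ in this hexagon. Then $\Gamma'$ contains all geodesics of $\Gamma$ from $a$ to $\hat a$, and from $b$ to $\hat b$. So it contains all lines through the two points $a$ and $\hat b$.

The vertices of $\Gamma'$ are closed under joining points and intersecting lines. Hence $\Gamma'$ contains all points off the line $a\hat b$, then all other lines, and then all points. Thus $\Gamma\subset g\Gamma$. These finite graphs have equal length, so $g\Gamma=\Gamma$, and $g$ is the required automorphism.
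\end{proof}

\begin{proof}[Proof of Theorem~\ref{B} for $X_2$]
The norm $(\sum x_i^4)^{1/4}$ is not constant on the unit sphere of $E$. So the factor of $f_2$ is not constant on the directions at $o$, and again it suffices to verify (a) and (b).

An affine map to a CAT$(0)$ space induces a parallel field $N$ such that $N^2$ is quadratic. Let $\ell$ be a line through $p$. Each of the three faces of $(o,v,p,\ell)$ which contain $o$ lies in at least three tetrahedra. As in Case~1 of Proposition~\ref{marking}, $N$ is invariant under the reflections in these faces. They generate $S_4$, which is irreducible on $E$. So $N$ is a multiple of the Euclidean norm on this tetrahedron. By \eqref{turn} it is the same multiple on all the others, since they are connected across two-dimensional faces. This proves (a).

Suppose that $\Sigma$ embeds isometrically into a thick irreducible spherical building. This building has dimension at least two, so its spaces of directions are Moufang. But the space of directions of $\Sigma$ at $v$ is $\Gamma$, which contradicts Lemma~\ref{moufang}. This proves (b).
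\end{proof}

\section{Necessity of assumptions and open questions}\label{sec_open}

Analyticity cannot be dropped from the last assertion of Theorem~\ref{A}(2). On $X_1$ every analytic parallel field is constant on an arc of directions, and hence on all of them. So $k=1$, although $f_1$ is not a dilation.

Lenze uses closed balls to show that his theorem needs geodesic completeness. One might hope to replace this assumption by minimality of the action, meaning that there is no non-empty proper invariant closed convex subset. This fails too. Let $T\subset\R^3$ be the regular tetrahedron whose vertices are the points $(\pm1,\pm1,\pm1)$ with an even number of minus signs. Glue copies of $T$ in pairs at corresponding vertices, following the Cayley tree of the free product of four groups of order two.

This group acts geometrically on the resulting complex. The action is minimal, since every vertex separates some two points of any orbit. A vector $x$ pointing into $T$ at a vertex satisfies $|x_1|\leq|x_2|+|x_3|$, and so $\frac32x_1^2\leq|x|^2$. Therefore
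\[ \max\big\{|x|,\sqrt{3/2}\,|x_1|\big\} \]
is a parallel field. By Theorem~\ref{A}(1), this Gromov hyperbolic space has an affine map which is not a dilation.

Two questions remain. First, our proof of Theorem~\ref{A} uses the polyhedral structure throughout. We do not know whether a reflection group governs the suitably regular affine maps on an arbitrary finite-dimensional CAT$(0)$ space. Second, the obstruction in $X_2$ needs dimension three. We do not know whether every two-dimensional complex with $k=2$ and $W$ irreducible embeds into a Euclidean building so that its analytic affine maps extend.

\end{document}
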